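\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prp}{Proposition}
\newtheorem*{conj}{Conjecture}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}
\newtheorem*{rem}{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\oks}{\mathcal{O}_{K,S}}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\title[Uniformity of stably integral points]{A short proof of uniformity for stably integral points on elliptic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\setcounter{section}{-1}
\section{Introduction}

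According to a conjecture of Lang and Vojta \cite{vojta}, the $S$-integral points on a variety of logarithmic general type over a number field $K$ are never Zariski dense. Although it speaks of one variety at a time, the conjecture has uniform consequences. Caporaso, Harris and Mazur \cite{chm} discovered this in the projective case. Working with fibered powers of families of curves, they deduced a bound for the number of $K$-points on a curve of genus $g\ge 2$ which depends only on $g$ and $K$.

Abramovich \cite{abr} found the counterpart for elliptic curves. Write $E(K,S)$ for the set of \emph{stably $S$-integral} points of an elliptic curve $E/K$. These are the $K$-points which avoid the origin outside $S$ once $E$ has acquired semistable reduction (see \S\ref{stably}).

\begin{thm}[in terms of points; \cite{abr}, theorem 1]\label{points}
Let $K$ be a number field and $S$ a finite set of places of $K$. The Lang--Vojta conjecture implies that there is an integer $N=N(K,S)$ with $\#E(K,S)<N$ for all elliptic curves $E/K$.
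\end{thm}

He also stated the result using \emph{stably minimal models}, which we recall in \S\ref{stably}.

\begin{thm}[in terms of models; \cite{abr}, theorem 3]\label{models}
Under the same conjecture, the number of $\oks$-points on the stably minimal model of an elliptic curve over $K$ is bounded in terms of $K$ and $S$.
\end{thm}

This note gives a short proof of these theorems. We apply the conjecture to a single explicit variety $X$, the space of Weierstrass equations with $36$ marked solutions, and to the fibers of its $j$-invariant. The main point is that these varieties are of logarithmic general type. We show that, because $j:X\to\PP^1$ is an affine morphism, this follows from the convergence of an elementary integral. Nothing has to be known about the singularities of $X$.

\subsection{Overview}
Section \ref{space} introduces $X$ and shows that a relation of degree $d$ among tuples of points of an elliptic curve allows at most $d$ points. In section \ref{stably} we check that stably integral points give integral points of $X$. Section \ref{main} contains the proof of the theorems, followed by the two lemmas which establish logarithmic general type. Beyond basic algebraic geometry, we quote only textbook facts on Weierstrass equations and the $\wp$-function.

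\subsection{Acknowledgements}
The strategy of correlating tuples of points comes from \cite{chm}. Stably integral points and the choice of varieties come from \cite{abr}: our $X$ is a Weierstrass model of the quotient of a fibered power used in \S5 of that paper. The correspondence between cusp forms and canonical forms on such fibered powers goes back to Shioda \cite{shioda} and Shokurov \cite{shokurov}. Ma \cite{ma} treats it for abelian varieties by comparing integrals of forms with Petersson norms, and the computation in lemma \ref{lgt} is an easy instance of that comparison. That square integrable forms have no poles is classical. Lemma \ref{criterion} is a variant of the principle that an effective divisor plus a big one is big, and is akin to the low weight cusp form trick of \cite{ghs}. The contribution of this note is to see that these tools can replace the birational geometry in the proof of theorem \ref{points}.

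\subsection{The Lang--Vojta conjecture}
We use the conjecture as formulated in \cite{abr}, and only over number fields. Varieties are quasi-projective and geometrically integral, and may be singular. We fix an embedding $K\subset\CC$.

\begin{dfn}\label{deflgt}
Given a complex variety $V$, choose a resolution of singularities $f:Y\to V$ and a smooth projective compactification $Y_1\supset Y$ whose boundary $D=Y_1\setminus Y$ is a normal crossings divisor. We call $V$ \emph{of logarithmic general type} if $|m(K_{Y_1}+D)|$ maps $Y_1$ birationally onto its image for some $m>0$.
\end{dfn}

\begin{conj}
Let $\cV$ be a flat separated $\oks$-scheme of finite type whose generic fiber $V$ is a variety of logarithmic general type and positive dimension. Then $\cV(\oks)$ is not Zariski dense in $V$.
\end{conj}

A proof of Vojta's conjecture has recently been announced in a preprint of OpenAI, as reported in the introduction of \cite{mello}. We have not examined it, and we keep the conjecture as a hypothesis.

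\subsection{What has been simplified?}
The proof in \cite{abr} passes to level $3$ structure and establishes positivity on the Hesse pencil (lemma 3 there). It controls the singularities of the fibered powers by results of Caporaso--Harris--Mazur or Viehweg (lemma 2). To remove the level structure, it uses equivariant resolution to descend pluricanonical forms which vanish to high order at fixed points (lemma 4), and then produces enough invariant forms of this kind (lemma 5). A descending induction (lemma 1) and a noetherian induction give the bound. Here lemmas 2--5 of \cite{abr} and the results behind them give way to lemmas \ref{criterion} and \ref{lgt} below, and the inductions reduce to counting the zeros of an elliptic function.

The later work known to us aims at generality. Pacelli \cite{pacelli} showed that the bound depends on $K$ only through its degree. Abramovich and Matsuki \cite{am} treated principally polarized abelian varieties of dimension at most $2$, using Alexeev's moduli spaces, a positivity theorem of Kawamata, and Pacelli's result. Ascher, DeVleming and Turchet \cite{adt} treated all stable pointed curves, using the fibered power theorem for stable pairs \cite{at}. We neither use nor reprove these extensions.

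\section{Weierstrass equations with marked points}\label{space}

Enlarging $S$ can only enlarge $E(K,S)$, so we assume from now on that $6$ is invertible in $R=\oks$. Throughout, $n=36$.

\subsection{The geometry}\label{geometry}
Grade the ring
\[
A=R[a,b,x_1,y_1,\dots,x_n,y_n]\big/\big(y_i^2-x_i^3-ax_i-b\ :\ 1\le i\le n\big)
\]
by giving $a,b,x_i,y_i$ the degrees $4,6,2,3$. Put
\[
\cX=\Proj A\setminus\{a=b=0\},\qquad X=\cX_K .
\]
A complex point of $X$ is a solution of the $n$ equations with $(a,b)\neq(0,0)$, taken up to the scaling
\begin{equation}\label{scale}
(a,b,x_i,y_i)\longmapsto(t^4a,\,t^6b,\,t^2x_i,\,t^3y_i),\qquad t\ne0 .
\end{equation}
The ring $A$ is finite and free over $R[a,b,x_1,\dots,x_n]$, so $\cX$ is flat over $R$. Moreover $A\otimes_R\CC$ is a domain, since it arises from a polynomial ring by adjoining square roots of pairwise non-proportional irreducible polynomials. Thus $X$ is a variety of dimension $n+1$.

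The elements $a^3$ and $\Delta=-16(4a^3+27b^2)$ have degree $12$ and no common zero on $X$. Hence
\[
j=-1728\,(4a)^3/\Delta:\ X\longrightarrow\PP^1
\]
is a morphism, and $j^{-1}(\Aff^1)$ is the standard open set $\{\Delta\ne0\}$ of $\Proj A_K$, which is \emph{affine}. For $c\in K$ let $X_c$ be the reduced fiber over $c$. It is affine as well.

An elliptic curve $E:y^2=x^3+\alpha x+\beta$ determines a morphism
\[
\phi_E:(E\setminus0)^n\to X,\qquad
(P_1,\dots,P_n)\mapsto[\alpha:\beta:x(P_1):y(P_1):\dots:x(P_n):y(P_n)].
\]
Two complex equations of this shape with the same $j$-invariant differ by a scaling \eqref{scale}, so on complex points the image of $\phi_E$ is the entire fiber over $j(E)$. The fibers of $\phi_E$ are finite, because a scaling which fixes $(\alpha,\beta)$ has $t^{12}=1$. Therefore each $X_c$ is a variety of dimension $n$.

\subsection{Boundedness of correlated points}
The next lemma is the familiar fact that a polynomial cannot vanish on a large grid (see \cite{alon}, lemma 2.1), transported to an elliptic curve.

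\begin{lem}[compare \cite{chm}, lemma 1.1 and \cite{abr}, lemma 1]\label{count}
Let $E/K$ be an elliptic curve and $\Sigma\subset E(K)\setminus0$. Suppose that a homogeneous $G\in A_K$ of degree $d$ vanishes on $\phi_E(\Sigma^n)$ but not on all of $X_{j(E)}$. Then $\#\Sigma\le d$.
\end{lem}

\begin{proof}
Setting $(a,b)=(\alpha,\beta)$ turns $G$ into a regular function on $(E\setminus0)^n$, which is nonzero at some complex point $(Q_1,\dots,Q_n)$. The functions $x$ and $y$ have poles of orders $2$ and $3$ at the origin. So, as a function of any one variable, $G$ has a pole of order at most $d$ at the origin and no other pole, and it either vanishes identically or has at most $d$ zeros. If $\#\Sigma>d$, we can therefore replace $Q_1,\dots,Q_n$, one after another, by points of $\Sigma$ while keeping $G\neq0$. This contradicts the hypothesis.
\end{proof}

\section{Stably integral points}\label{stably}

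\begin{dfn}[\cite{abr}, \S4]\label{defstable}
Let $E/K$ be an elliptic curve. Choose a finite extension $L/K$ over which $E$ is semistable outside the set $T$ of places above $S$. A point $P\in E(K)$ is \emph{stably $S$-integral} if it is disjoint from the zero section on the semistable model over $\cO_{L,T}$. (The choice of $L$ does not matter.) The \emph{stably minimal model} of $E$ is obtained from the N\'eron model over $R$ by deleting the zero section and the identity components of the additive fibers.
\end{dfn}

We recall how these conditions are read from an equation. At a place not dividing $6$, an elliptic curve has a minimal equation of the shape $y^2=x^3+\alpha x+\beta$, and any two equations of this shape differ by a scaling \eqref{scale}. The reduction is semistable exactly when $\alpha$ or $\beta$ is a unit. The smooth locus of the minimal Weierstrass model is the identity component of the N\'eron model (\cite{silv}, corollary IV.9.1). In particular, a point avoids the zero section exactly when its coordinates in the minimal equation are integral.

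\begin{lem}\label{integral}
If $P_1,\dots,P_n\in E(K,S)$, then $\phi_E(P_1,\dots,P_n)\in\cX(R)$.
\end{lem}

\begin{proof}
As $\Proj A$ is proper over $R$, this $K$-point extends to a section $\sigma$ of $\Proj A$. We must show that $\sigma(v)\in\cX$ for each prime $v$ of $R$. Take $L$ as in definition \ref{defstable} and a prime $w$ of $L$ above $v$, with local ring $\cO_w$. Scale the equation of $E$ over $L$ to make it minimal at $w$. Then all the coordinates $\alpha,\beta,x(P_i),y(P_i)$ lie in $\cO_w$, and $\alpha$ or $\beta$ is a unit. They define an $\cO_w$-point of $\cX$. It agrees with $\sigma$ over $L$, hence over $\cO_w$ by separatedness.
\end{proof}

The following is needed only for theorem \ref{models}.

\begin{prp}[compare \cite{abr}, proposition 1]\label{minimal}
Every $R$-point of the stably minimal model of $E$ lies in $E(K,S)$.
\end{prp}

\begin{proof}
Let $v$ be the normalized valuation at a prime of $R$, and write the point as $P=(x,y)$ in a minimal equation at $v$. Put $\mu=\min(v(\alpha)/2,\,v(\beta)/3)$. Minimality gives $0\le\mu<2$. Extend $v$ to $L$. The scaling to a minimal equation over $L$ has $v(t^2)=-\mu$, so we must show that $v(x)\ge\mu$.

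Suppose that $v(x)<\mu$. The equation then gives $2v(y)=3v(x)$, so $v(x)$ is even. Also $v(x)\ge0$, since $P$ avoids the zero section. Hence $v(x)=0<\mu$. This says that the reduction is the cusp $y^2=x^3$ and that $P$ reduces to a smooth point of it. So $P$ meets the identity component of an additive fiber, which was deleted.
\end{proof}

\section{The main theorem}\label{main}

\begin{proof}[Proof of theorems \ref{points} and \ref{models}]
By lemma \ref{lgt} below, $X$ and all the $X_c$ are of logarithmic general type. The conjecture, applied to $\cX$, gives a nonzero homogeneous $G\in A_K$ vanishing on $\cX(R)$. Let $C$ be the set of $c\in K$ such that $G$ vanishes on all of $X_c$. Each such $X_c$ has codimension one in $X$, so it is a component of the zero locus of $G$. Thus $C$ is finite.

For $c\in C$, apply the conjecture to the closure of $X_c$ in $\cX$, whose set of $R$-points is $\cX(R)\cap X_c(K)$. We get a homogeneous $G_c\in A_K$ which vanishes on this set but not on all of $X_c$.

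Now let $E/K$ be any elliptic curve and $c=j(E)$. By lemma \ref{integral}, $\phi_E$ maps $E(K,S)^n$ into $\cX(R)\cap X_c(K)$. Lemma \ref{count} gives $\#E(K,S)\le\deg G$ if $c\notin C$, and $\#E(K,S)\le\deg G_c$ if $c\in C$. Any $N$ exceeding these finitely many degrees proves theorem \ref{points}. Theorem \ref{models} follows by proposition \ref{minimal}.
\end{proof}

It remains to prove that our varieties are of logarithmic general type. Let $\omega$ be a rational form of top degree on a complex variety $V$. If $\omega=g\,dt_1\wedge\dots\wedge dt_r$ in local coordinates, let $|\omega|^2$ be $|g|^2$ times Lebesgue measure. Put $\|\omega\|^2=\int|\omega|^2$, the integral being taken over a smooth dense Zariski open set on which $\omega$ is regular. Proper subvarieties have measure zero, so $\|\omega\|$ depends neither on the open set nor on the birational model.

\begin{lem}\label{criterion}
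Let $V$ be a complex variety and $h:V\to\PP^1$ a morphism such that $U=h^{-1}(\Aff^1)$ is affine and nonempty. Suppose that there is a nonzero rational form $\omega$ of top degree with $\|\omega\|<\infty$ and $\|h\omega\|<\infty$. Then $V$ is of logarithmic general type.
\end{lem}

\begin{proof}
Take $f:Y\to V$, $Y_1$ and $D$ as in definition \ref{deflgt}. A form of finite norm has no poles on $Y_1$. Indeed, near a general point of a polar divisor $\{t_1=0\}$, its coefficient would satisfy $|g|^2\ge\epsilon|t_1|^{-2}$ for some $\epsilon>0$, and $|t_1|^{-2}$ is not integrable. So $\omega$ and $h\omega$ are regular on $Y_1$. In other words, $Z=\operatorname{div}(\omega)$ is an \emph{effective} canonical divisor on $Y_1$ which contains every polar divisor of $h$.

Let $u_1,\dots,u_s$ generate the $\CC$-algebra $\cO(U)$, and let $\Gamma\subset Y_1$ be a prime divisor along which some $u_i$ has a pole. Then $\Gamma$ misses $f^{-1}(U)$. So either $\Gamma\subset D$, or $h\circ f$ sends the general point of $\Gamma$ to $\infty$, in which case $\Gamma\subset Z$. For large $m$ it follows that
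\[
1,u_1,\dots,u_s\in H^0\big(Y_1,\cO(m(Z+D))\big).
\]
These functions generate $\CC(V)$, so $|m(K_{Y_1}+D)|$ is birational onto its image.
\end{proof}

\begin{lem}[compare \cite{abr}, lemma 5]\label{lgt}
The variety $X$ and its fibers $X_c$, for $c\in K$, are of logarithmic general type.
\end{lem}

\begin{proof}
We work over $\CC$. Since $n=36$, the expressions
\[
\xi_i=\frac{x_i^6}{\Delta}\qquad\text{and}\qquad \rho=\Delta^3\prod_{i=1}^n\frac{x_i}{12\,y_i}
\]
have degree zero. They are nonzero rational functions on $X$, and also on every $X_c$. So the formula
\[
\theta=\rho\,\frac{d\xi_1}{\xi_1}\wedge\dots\wedge\frac{d\xi_n}{\xi_n}
\]
defines a rational $n$-form $\theta$ on $X$ and a rational $n$-form $\theta_c$ on $X_c$.

We estimate norms by the classical uniformization (\cite{silv}, chapter I). For $\im\tau>0$ let $\wp,g_2,g_3$ belong to the lattice $\ZZ+\ZZ\tau$. Let $\Pi_\tau=\{s+t\tau:0\le s,t<1\}\setminus\{0\}$, a set of area $\im\tau$. The map $z\mapsto(\wp(z),\wp'(z)/2)$ sends $\Pi_\tau$ onto the affine Weierstrass curve with $a=-g_2/4$ and $b=-g_3/4$. The invariant $j(\tau)$ of this curve takes every complex value on $\cF=\{|\re\tau|\le\frac12,\ |\tau|\ge1\}$. By \S\ref{geometry}, the holomorphic map
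\[
\Phi(\tau,z_1,\dots,z_n)=
\big[-\tfrac14g_2:-\tfrac14g_3:\wp(z_1):\tfrac12\wp'(z_1):\dots:\wp(z_n):\tfrac12\wp'(z_n)\big]
\]
therefore sends $\{\tau\}\times\Pi_\tau^n$ onto the fiber of $X$ over $j(\tau)$, and the union of these sets over $\tau\in\cF$ onto $j^{-1}(\Aff^1)$. By change of variables, the squared norm of a top form on the fiber, or on $X$, is at most the integral of its pullback over the corresponding set. (The inequality needs only surjectivity.)

Modulo $d\tau$, the form $d\xi_i/\xi_i$ pulls back to $6\wp'(z_i)\,dz_i/\wp(z_i)=(12y_i/x_i)\,dz_i$. Hence
\begin{equation}\label{pullback}
\Phi^*\theta\equiv\Delta(\tau)^3\,dz_1\wedge\dots\wedge dz_n\pmod{d\tau}.
\end{equation}

\emph{Case 1: the fiber $X_c$.} Fix $\tau$ with $j(\tau)=c$. The same computation shows that $\theta_c$ pulls back to $\Delta(\tau)^3\,dz_1\wedge\dots\wedge dz_n$. Thus $\theta_c\neq0$ and
\[
\|\theta_c\|^2\le|\Delta(\tau)|^6(\im\tau)^n<\infty .
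\]
As $X_c$ is affine, lemma \ref{criterion} applies with the constant function $h=1$.

\emph{Case 2: the total space $X$.} Put $\omega=dj\wedge\theta$. By \eqref{pullback},
\[
\Phi^*\omega=j'(\tau)\,\Delta(\tau)^3\,d\tau\wedge dz_1\wedge\dots\wedge dz_n .
\]
Thus $\omega\ne0$, and for $k=0,1$, integrating first over the $z_i$ gives
\[
\|j^k\omega\|^2\le\int_{\cF}\big|j(\tau)^k\,j'(\tau)\,\Delta(\tau)^3\big|^2\,(\im\tau)^n\,|d\tau|^2 .
\]
Let $q=e^{2\pi i\tau}$. The functions $\Delta/q$ and $qj$, and hence also $qj'$, are holomorphic in the disc $|q|<1$, so they are bounded on $\cF$. Therefore $j^kj'\Delta^3=O(|q|)$ on $\cF$ for $k=0,1$. The integrand is $O\big(e^{-4\pi\im\tau}(\im\tau)^n\big)$, so both integrals converge. Lemma \ref{criterion} applies with $h=j$.
\end{proof}

\begin{rem}
The proof explains the choice $n=36$. We need $12\mid n$ in order to balance the degree of $\prod x_i/y_i$ by $\Delta^{n/12}$, and we need $n/12>2$ in order to overcome the double pole of $jj'$ at $q=0$. The functions $j'\Delta^3$ and $jj'\Delta^3$ are cusp forms of weight $38$, and the two integrals are their squared Petersson norms.
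\end{rem}

\end{document}
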